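\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\nP}[1]{\|#1\|_{\PP}}

\begin{document}

\title{Adiabatic invariants for FPU in the thermodynamic limit\\ beyond the averaging time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an FPU chain of $N$ particles in the Gibbs state at a small temperature $\beta^{-1}$. Maiocchi, Bambusi and Carati proved that the energies of packets of normal modes are adiabatic invariants for times of order $\beta$. We extend this to times of order $\beta^{3/2}$, up to logarithms. If the potential is even, or agrees with the Toda potential to fourth order, we reach $\beta^2$, again up to logarithms. For even potentials this is the kinetic time. In that case the result holds for arbitrary combinations of mode energies, and a matching lower bound shows that the exponent $2$ is optimal. All estimates survive the limit $N\to\infty$ at fixed $\beta$.
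\end{abstract}

\section{Introduction}

The experiment of Fermi, Pasta and Ulam raised the question of how long a weakly anharmonic chain takes to redistribute energy among its normal modes. The regime that matters for statistical mechanics is $N\to\infty$ at a fixed small temperature $\beta^{-1}$. We prove that in this regime the energy of a packet of modes is almost constant up to times $\beta^{3/2}/\log^2\beta$. For the chain without cubic term we reach $\beta^2/\log^2\beta$, and we show that the power of $\beta$ cannot be increased.

\medskip
The first bound of this kind is due to Maiocchi, Bambusi and Carati \cite{MBC}, who built on \cite{C,CM} and obtained the time scale $\beta$. Grava, Maspero, Mazzuca and Ponno \cite{GMMP} found the same scale for the Toda integrals on the periodic chain. They obtained $\beta^{3/2}$ for the single value of the quartic coefficient at which the potential agrees with the Toda one to fourth order. As far as we know, these bounds have not been improved; see the survey \cite{BCM}. Kinetic theory predicts the time scale $\beta^2$ \cite{LS,GLM}. For the chain without cubic term and random data out of equilibrium, Vassilev and Wu \cite{VW} justified the kinetic equation up to the power $2/3$ of the kinetic time, which is $\beta^{4/3}$ in our units. That is a different problem, and our results do not contain theirs.

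We keep the strategy of \cite{MBC}: the energy $\Phi_0$ of a packet is corrected to a function $\Phi$ whose time derivative is small in $L^2$ of the Gibbs measure. The construction of \cite{MBC} stops at degree three, because of the four-wave resonances. We add a damping $\eta$ to the homological equation and solve it to a degree of order $\log\beta$. Each added order is then smaller than the previous one, provided $\eta$ exceeds the rate at which the anharmonicity dephases a mode.

Two difficulties arise. The first is to estimate polynomials of large degree. We expand in the orthogonal polynomials of the Gibbs measure, so that the Liouville operator becomes an operator on a Fock space. One operator bound for a single interaction then controls all orders, and no diagrams are needed. This bound deteriorates with the degree, and we compensate by letting the damping grow with the degree. The decomposition is modelled on the graded sector condition for stochastic particle systems \cite{LY,SVY}, with the modulus of the free frequency in the place of the dissipation. The principle that a bound on one collision suffices below the kinetic time also appears in work on the Anderson model \cite{BDH}.

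The second difficulty is that the resonances of a one-dimensional chain are degenerate, for long waves and for waves of equal velocity. In the Gibbs state every interaction comes with a frequency as a factor, and this factor reduces the degeneracies to logarithms.

We do not reach the expected scale $\beta^2$ for a generic potential with a cubic term. Heuristically, long waves then dephase each mode in a time of order $\beta$, and the harmonic chain ceases to be a good reference system. That case remains open.

\medskip
Section~\ref{s:results} states the results. Section~\ref{s:main} proves the two main theorems, first assuming the technical Lemma~\ref{l:main} and then proving it. Section~\ref{s:toda} treats the case close to Toda, and Section~\ref{s:lower} the lower bound. The Appendix contains the facts about the Gibbs measure.

\section{Stability estimates for the FPU chain}\label{s:results}

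We take fixed ends, $p_0=p_{N+1}=q_0=q_{N+1}=0$, put $r_j=q_{j+1}-q_j$, and consider
\[
H=\sum_{j=0}^N\Big(\frac{p_j^2}2+V(r_j)\Big),\qquad V(r)=\frac{r^2}2+\alpha\frac{r^3}3+A\frac{r^4}4 .
\]
By scaling it suffices to consider $\alpha\in\{0,1\}$. The model of \cite{MBC} is $\alpha=1$. We assume throughout that $A>2\alpha/9$, which says that $0$ is the only global minimum of $V$.\footnote{In \cite{MBC} only $A>0$ is written. Some such condition is needed there too, since the estimates use that the $r_j$ are of size $\beta^{-1/2}$.}

Let $\mu$ be the probability measure proportional to $e^{-\beta H}dp\,dq$. We write $\|F\|$ for the norm of $L^2(\mu)$, $\sigma_F^2$ for the variance, $F(t)$ for the composition of $F$ with the flow, and $C_F(t)$ for the covariance of $F$ and $F(t)$.

The normal modes and their energies are
\[
(\hat p_k,\hat q_k)=\sqrt{\frac2{N+1}}\sum_{j=1}^N(p_j,q_j)\sin\frac{\pi jk}{N+1},\qquad E_k=\frac{\hat p_k^2+\omega_k^2\hat q_k^2}2,
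\]
where $\omega_k=\omega(k/(N+1))$ and $\omega(x)=2\sin(\pi x/2)$. A \emph{packet} is a function
\[
\Phi_0=\sum_{k=1}^Ng_kE_k,\qquad |g|^2:=\sum_{k=1}^Ng_k^2>0 .
\]
It has \emph{profile} $g:[0,1]\to\R$ if $g_k=g(k/(N+1))$. For a bounded profile put $\nu=g\omega$. Following \cite{MBC}, let $h_1$ be the least constant such that
\[
|\tau_1\nu(x)+\tau_2\nu(y)+\tau_3\nu(z)|\le h_1|\tau_1\omega(x)+\tau_2\omega(y)+\tau_3\omega(z)|
\]
for all signs $\tau_i$ and all $x,y\in[0,1]$, with $z=\min(x+y,2-x-y)$. By \cite[Theorem 2]{MBC}, $h_1$ is finite if $g\in C^2$ and $g'(0)=0$. Set
\[
h=(h_1+\sup|g|)\frac{\sqrt N}{|g|},\qquad
\eta_*=\frac1N+\begin{cases}\beta^{-1}\log\beta&\text{if }\alpha=1,\\ \beta^{-2}\log^2\beta&\text{if }\alpha=0.\end{cases}
\]
For a fixed continuous profile $g\not\equiv0$ with $h_1<\infty$, $h$ stays bounded as $N\to\infty$.

\begin{theorem}\label{t:1}
Let $\alpha=1$. There are $\beta^*,K,C$, depending only on $A$, with the following property. If $\beta>\beta^*$, $h_1<\infty$ and $K\eta_*\le\eta\le1/2$, there is a polynomial $\Phi$ of degree at most $C|\log\eta|$ such that
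\[
\frac{\|\dot\Phi\|}{\sigma_{\Phi_0}}\le Ch\,\frac{\eta^{1/2}|\log\eta|^{3/2}}\beta,\qquad
\frac{\sigma_{\Phi-\Phi_0}}{\sigma_{\Phi_0}}\le Ch\Big(\frac1{\beta^{1/2}}+\frac{|\log\eta|^{3/2}}{\beta\eta^{1/2}}\Big).
\]
In particular, for all $N\ge\beta$ one can achieve
\begin{equation}\label{e:32}
\frac{\|\dot\Phi\|}{\sigma_{\Phi_0}}\le Ch\,\frac{\log^2\beta}{\beta^{3/2}},\qquad
\frac{\sigma_{\Phi-\Phi_0}}{\sigma_{\Phi_0}}\le Ch\,\frac{\log\beta}{\beta^{1/2}} .
\end{equation}
\end{theorem}

The choice $\eta=1/2$ gives back the orders of magnitude of \cite[Theorem 1]{MBC}, and \eqref{e:32} corresponds to $\eta=2K\beta^{-1}\log\beta$. Without the cubic term no condition on the packet is needed. For instance, $\Phi_0$ may be the energy of a single mode.

\begin{theorem}\label{t:2}
Let $\alpha=0$. There are $\beta^*,K,C$, depending only on $A$, such that for $\beta>\beta^*$, $K\eta_*\le\eta\le1/2$ and any packet there is a polynomial $\Phi$ with
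\[
\frac{\|\dot\Phi\|}{\sigma_{\Phi_0}}\le C\,\frac{\eta^{1/2}|\log\eta|}\beta,\qquad
\frac{\sigma_{\Phi-\Phi_0}}{\sigma_{\Phi_0}}\le C\,\frac{|\log\eta|}{\beta\eta^{1/2}} .
\]
\end{theorem}

The next theorem concerns the potential and the profiles for which \cite{GMMP} gives $\beta^{3/2}$. By a cosine polynomial we mean a finite linear combination of the functions $\cos(n\pi x)$.

\begin{theorem}\label{t:3}
Let $\alpha=1$, $A=2/3$, and let the profile be a nonzero cosine polynomial. There are $\beta^*,C$ such that for $N\ge\beta>\beta^*$ there is a polynomial $\Phi$ with
\[
\frac{\|\dot\Phi\|}{\sigma_{\Phi_0}}\le C\,\frac{\log^{3/2}\beta}{\beta^2},\qquad
\frac{\sigma_{\Phi-\Phi_0}}{\sigma_{\Phi_0}}\le\frac C{\beta^{1/2}} .
\]
\end{theorem}

Finally, for $\alpha=0$ the packets do exchange energy at the kinetic rate. The constant profile, which gives the harmonic energy, must of course be excluded.

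\begin{theorem}\label{t:4}
Let $\alpha=0$ and let the profile be of class $C^1$ and not constant. There are $\beta^*,t_0,c,C>0$ such that, for $\beta>\beta^*$, $N\ge\beta^2$ and $t_0\le t\le c\beta^2/\log^4\beta$,
\[
c\,\frac t{\beta^2}\le\max_{0\le s\le t}\frac{\|\Phi_0(s)-\Phi_0\|^2}{\sigma^2_{\Phi_0}}\le C\,\frac{t\log^2\beta}{\beta^2} .
\]
\end{theorem}

Since $\mu$ is invariant, every polynomial $\Phi$ satisfies
\begin{equation}\label{e:basic}
\big[2\big(\sigma_{\Phi_0}^2-C_{\Phi_0}(t)\big)\big]^{1/2}=\|\Phi_0(t)-\Phi_0\|\le2\sigma_{\Phi-\Phi_0}+|t|\,\|\dot\Phi\| .
\end{equation}
Taking the largest $t$ in Theorem~\ref{t:4}, we see that for no $\delta>0$ can one have both $\|\dot\Phi\|\le\beta^{-2-\delta}\sigma_{\Phi_0}$ and $\sigma_{\Phi-\Phi_0}\le\beta^{-\delta}\sigma_{\Phi_0}$ with $\beta$ large. In this sense the exponent $2$ is optimal.

We now draw the dynamical consequences. Define
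\[
T_\beta=\frac{\beta^{3/2}}{\log^2\beta},\qquad T_\beta=\frac{\beta^2}{\log^2\beta},\qquad T_\beta=\frac{\beta^2}{\log^{3/2}\beta}
\]
in the situations of Theorems \ref{t:1}, \ref{t:2} and \ref{t:3} respectively.

\begin{corollary}\label{c:1}
In each of these situations, let $\beta$ be large and $N\ge\beta^{2-\alpha}$. Then
\[
\frac{C_{\Phi_0}(t)}{\sigma^2_{\Phi_0}}\ge1-C\Big(\frac{|t|}{T_\beta}+\frac{\log^2\beta}\beta\Big)\qquad\text{for all }t .
\]
Moreover, for $0\le a\le1/2$ and $|t|\le\beta^{-a}T_\beta$,
\[
\mu\big(|\Phi_0(t)-\Phi_0|\ge\beta^{-a/3}\sigma_{\Phi_0}\big)\le C\beta^{-a/3}.
\]
In the first situation $C$ depends also on an upper bound for $h$.
\end{corollary}

\begin{proof}
The first inequality is trivial for $|t|\ge T_\beta/(2K)$ if $C$ is large. For smaller $t$ it follows from \eqref{e:basic}, using \eqref{e:32}, or Theorem~\ref{t:3}, or Theorem~\ref{t:2} with $\eta=1/\max(2,|t|)$. The second follows by Chebyshev's inequality.
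\end{proof}

If one gives up the rate of convergence, the condition $h_1<\infty$ can be removed. In particular, sharp frequency bands are allowed.

\begin{corollary}
Let $\alpha=1$ and let the profile $g$ be Riemann integrable, with $\int g^2>0$. If $\beta\to\infty$, $N\ge\beta$ and $t=o(\beta^{3/2}/\log^2\beta)$, then $C_{\Phi_0}(t)/\sigma_{\Phi_0}^2\to1$. If $A=2/3$, it suffices that $t=o(\beta^2/\log^{3/2}\beta)$.
\end{corollary}

\begin{proof}
Approximate $g$ in $L^2(0,1)$ by a cosine polynomial $\tilde g$, with packet $\tilde\Phi_0$. Then $\|\Phi_0(t)-\Phi_0\|\le\|\tilde\Phi_0(t)-\tilde\Phi_0\|+2\sigma_{\Phi_0-\tilde\Phi_0}$. The first term is $o(\sigma_{\Phi_0})$ by Corollary~\ref{c:1}. By \eqref{e:var} below, the upper limit of $\sigma_{\Phi_0-\tilde\Phi_0}/\sigma_{\Phi_0}$ is at most $C\|g-\tilde g\|_{L^2}/\|g\|_{L^2}$, which is arbitrarily small.
\end{proof}

\section{Proof of Theorems \ref{t:1} and \ref{t:2}}\label{s:main}

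From now on $\eps=\beta^{-1/2}$ is small. In this section and in the Appendix, the constants $c,C$ depend only on $A$. For quantities depending on an integer $n\ge0$, $O^*(x)$ means bounded by $Cx(n+1)^C$.

\subsection{The proof}

\paragraph{Coordinates.}
We rescale $(p,q)$ by $\eps$, so that the temperature becomes $1$ and the potential becomes $\eps^{-2}V(\eps r)$. Times and the ratios in the theorems are unchanged. Put $U(r)=\eps^{-2}V(\eps r)+\vartheta r$, with $\vartheta$ such that the probability density $\rho\propto e^{-U}$ has mean zero.

Let $M=2N+2$, and write $w_{2j}=p_j$ and $w_{2j+1}=r_j$. Let $\PP$ be the product measure on the variables $w_1,\dots,w_{M-1}$, which is standard Gaussian at the even sites and has density $\rho$ at the odd ones. Then $\mu$ is $\PP$ conditioned on $\sum r_j=0$. We write $\nP\cdot$ for the norm of $L^2(\PP)$, and adjoints refer to this space.

Let $P_n$ be the orthonormal polynomials of $\rho$, with positive leading coefficients, and define the operator $a$ by $aP_n=\sqrt nP_{n-1}$. The following lemma is proved in the Appendix.

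\begin{lemma}\label{l:measure}
\textup{(i)} With $\varsigma=1+\eps^2(\frac32A-\alpha)$ and $d=\frac32A-2\alpha$,
\[
\frac1\varsigma\,\frac{\mathrm d}{\mathrm dr}=a+\alpha\eps a^2+\eps^2(Aa^3+d\,a^*a^2)+R,
\]
where $RP_n$ is a combination of $P_{n-1},P_{n-2},P_{n-3}$ with coefficients $O^*(\eps^{4-\alpha})$. Moreover, $(r-a-a^*)P_n$ is a combination of $P_{n-1},P_n,P_{n+1}$ with coefficients $O^*(\eps^{2-\alpha})$.

\textup{(ii)} Every polynomial $F(w)$ of degree at most $n$ satisfies
\[
\|F\|\le C(n+1)^C\nP F .
\]
\end{lemma}

Products of the $P_n$ at the odd sites and of normalized Hermite polynomials at the even sites form an orthonormal basis of the polynomials in $w$. Let $\cF_n$ be the span of the basis elements of total degree $n$, and let $\cN$ be the operator equal to $n$ on $\cF_n$. Let $a_m$ be the operator $a$ at site $m$ if $m$ is odd, and $a_m=\partial_m$ if $m$ is even, with $a_0=a_M=0$. The $a_m,a_m^*$ satisfy the canonical commutation relations, so $\bigoplus\cF_n$ is a bosonic Fock space with vacuum $1$.

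For odd $m$ put $b_m=a_{m+1}-a_{m-1}$. Then $w_{m+1}-w_{m-1}=b_m+b_m^*$ and $U'(w_m)=\partial_m+\partial_m^*$. Hence the time derivative along the flow is
\[
L=\sum_{m\text{ odd}}\big[(w_{m+1}-w_{m-1})\partial_m-U'(w_m)b_m\big]=\sum_{m\text{ odd}}(b_m^*\partial_m-\partial_m^*b_m).
\]
Define, with sums over odd $m$,
\[
B_s=\sum a_m^{*s}b_m,\qquad Z=\sum b_m^*a_m^*a_m^2,\qquad\cR=\sum(b_m^*R_m-R_m^*b_m).
\]
By Lemma~\ref{l:measure}, $\cL:=L/\varsigma$ equals $L_0+\cV$, where
\begin{gather*}
L_0=B_1^*-B_1,\qquad\cV=\alpha\eps L_1+\eps^2L_2+\cR,\\
L_1=B_2^*-B_2,\qquad L_2=A(B_3^*-B_3)+d(Z-Z^*).
\end{gather*}
The operator $\cV$ changes the degree by at most $2$.

We have $\sum_m\nP{b_mF}^2\le4\nP{\cN^{1/2}F}^2$. Since $R1=0$, we also have $\sum_m\nP{R_mF}^2\le C\eps^{2(4-\alpha)}\nP{\cN^CF}^2$, and similarly for $a^s$ and $a^*a^2$. The Cauchy--Schwarz inequality thus gives the following crude bounds for the norms on $\cF_n$:
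\begin{equation}\label{e:crude}
L_1,\,L_2=O^*(1),\qquad\cR=O^*(\eps^{4-\alpha}).
\end{equation}

\paragraph{Normal modes.}
For $k\in\cK=\{-N,\dots,N\}$ put $\theta_k=\pi k/M$, $\omega_k=2\sin\theta_k$, and
\[
e_k(m)=\frac1{\sqrt{N+1}}\begin{cases}\cos m\theta_k,&m\text{ odd},\\-i\sin m\theta_k,&m\text{ even}.\end{cases}
\]
These vectors form an orthonormal basis of $\mathbb C^{M-1}$, and $e_k(m-1)-e_k(m+1)=i\omega_ke_k(m)$. With $c_k^*=\sum_me_k(m)a_m^*$ we get $L_0=i\Omega$, where $\Omega=\sum_k\omega_kc_k^*c_k$. For odd $m$,
\[
a_m=\sum_ke_k(m)c_k,\qquad b_m=-i\sum_k\omega_ke_k(m)c_k .
\]

We say that $F\in\cF_s$ has \emph{kernel} $f$ if $F=\sum_{k\in\cK^s}f(k)c_{k_1}^*\cdots c_{k_s}^*1$. Then $\nP F^2\le s!\sum|f|^2$, with equality for symmetric $f$. The operator $\Omega$ multiplies the kernel by $\Omega(k)=\omega_{k_1}+\dots+\omega_{k_s}$. The interactions are expressed through
\[
\Lambda(k):=\sum_{m\text{ odd}}\prod_{i=1}^se_{k_i}(m)=\frac{(N+1)^{1-s/2}}{2^s}\sum_{\substack{\tau\in\{\pm1\}^s\\\tau\cdot k\in M\Z}}(-1)^{\tau\cdot k/M}.
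\]
Let $\chi(k)=1$ if $\tau\cdot k\in M\Z$ for some $\tau\in\{\pm1\}^s$, and $\chi(k)=0$ otherwise. Then $|\Lambda|\le N^{1-s/2}\chi$ for $s\ge2$.

Put $\zeta_k=\sum_me_k(m)w_m$. On the hyperplane $\sum r_j=0$ one has $\zeta_0=0$ and $E_k=\zeta_k\zeta_{-k}$, and we use the latter formula to extend $\Phi_0$ to all $w$. We replace $\Phi_0$ by
\[
\Psi_0=\sum_{k=1}^Ng_kc_k^*c_{-k}^*1,\qquad L_0\Psi_0=0,\qquad\nP{\Psi_0}=|g| .
\]
Indeed, $\Phi_0=\sum\mathsf g_{mm'}w_mw_{m'}$ and $\Psi_0=\sum\mathsf g_{mm'}a_m^*a_{m'}^*1$ with the same symmetric matrix, and $\sum\mathsf g_{mm'}^2\le|g|^2$. By Lemma~\ref{l:measure}(i), $w_mw_{m'}$ minus its $\PP$-mean differs from $a_m^*a_{m'}^*1$ by $O(\eps^{2-\alpha})$ in $L^2(\PP)$. These differences are orthogonal for different pairs $\{m,m'\}$. With Lemma~\ref{l:measure}(ii) we get
\begin{equation}\label{e:var}
\sigma_{\Phi_0-\Psi_0}\le C\eps^{2-\alpha}|g|,\qquad\tfrac12|g|^2\le\sigma_{\Phi_0}^2\le C|g|^2 .
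\end{equation}
The lower bound holds because, under $\mu$, the $\hat p_k$ are independent standard Gaussians, independent of $q$.

Put $\nu_k=\omega_kg_{|k|}$, $\nu_0=0$, and $S(k)=\sum_i\nu_{k_i}$. Since $b_m\Psi_0=i\sum_k\nu_ke_k(m)c_k^*1$,
\begin{equation}\label{e:BPsi}
B_s\Psi_0\quad\text{has the kernel}\quad\frac i{s+1}S(k)\Lambda(k),\qquad k\in\cK^{s+1}.
\end{equation}

\paragraph{The damped homological equation.}
For $\eta>0$ define
\[
G_\eta=\eta+|\Omega|,\qquad\|W\|_\eta=\nP{G_\eta^{-1/2}W},\qquad\ell=\log(e+1/\eta).
\]
Let $\lambda(\eta)=\eps\ell^{1/2}$ if $\alpha=1$, and $\lambda(\eta)=\eps^2\ell$ if $\alpha=0$. The function $\lambda$ is decreasing, and $\lambda(\eta)^2\le C\eta_*$ for $\eta\ge\eta_*$. The main technical lemma is the following. It is proved in Section~\ref{s:lemma}.

\begin{lemma}\label{l:main}
Let $\eta\ge\eta_*$.

\textup{(i)} There is a constant $\kappa$ such that the norm of $G_\eta^{-1/2}\cV G_\eta^{-1/2}$ on $\cF_n$ is at most $C(n+1)^\kappa\lambda(\eta)\eta^{-1/2}$.

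\textup{(ii)} Let $W\in\cF_s$ have a kernel bounded by $N^{1-s/2}\chi$. Then $\|W\|_\eta^2\le CN\ell^3$ if $s=4$, and $\|W\|_\eta^2\le CN\ell^2$ if $s=5$.
\end{lemma}

\begin{proposition}\label{p:corr}
There is $K$ such that the following holds for $K\eta_*\le\eta\le1/2$. If $\Psi$ is a real polynomial of degree at most $5$ and $W=\cL\Psi$, there is a real polynomial $F$ of degree at most $C|\log\eta|$ with
\[
\|F\|\le C\eta^{-1/2}\|W\|_\eta,\qquad\|L(\Psi+F)\|\le C\eta^{1/2}\|W\|_\eta .
\]
\end{proposition}

\begin{proof}
Define the damping $\Gamma=\eta\max(1,\cN-3)^{2\kappa}$, and put $G=\Gamma+|\Omega|$. On $\cF_{n'}$ with $|n'-n|\le2$ we have $G\ge cG_{\eta'}$, where $\eta'=\eta(n+1)^{2\kappa}$. Apply Lemma~\ref{l:main}(i) with $\eta'$. The factor $(n+1)^\kappa$ cancels, so that on the whole space of polynomials
\[
\sqrt2\,\big\|G^{-1/2}\cV G^{-1/2}\big\|\le\delta:=C\sqrt{\eta_*/\eta}.
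\]
Choose $K$ so that $\delta\le1/2$, and define
\[
F_0=(\Gamma-L_0)^{-1}W,\qquad F_j=(\Gamma-L_0)^{-1}\cV F_{j-1}.
\]
These are real polynomials, and $F_j$ has degree at most $7+2j$. The operator $G^{1/2}(\Gamma-L_0)^{-1}G^{1/2}$ has norm at most $\sqrt2$, and $G\ge G_\eta\ge\eta$. Therefore
\[
\eta^{1/2}\nP{F_j}\le\nP{G^{1/2}F_j}\le\sqrt2\,\delta^j\|W\|_\eta .
\]
By \eqref{e:crude} and Lemma~\ref{l:measure}(ii), it follows that
\begin{equation}\label{e:Fj}
\|F_j\|+\eta^{-1}\|\Gamma F_j\|+\|\cV F_j\|\le C(j+1)^C\delta^j\eta^{-1/2}\|W\|_\eta .
\end{equation}
Let $J=\lceil3|\log\eta|\rceil$, so that $(J+1)^C\delta^J\le C\delta\eta$, and put $F=F_0+\dots+F_J$. Adding up the equations for the $F_j$ gives
\begin{equation}\label{e:hom}
\cL F=-W+\Gamma F+\cV F_J .
\end{equation}
Thus $\cL(\Psi+F)=\Gamma F+\cV F_J$, and both estimates follow from \eqref{e:Fj}.
\end{proof}

In each application we take $\Phi=\Psi+F$. It only remains to choose $\Psi$ close to $\Psi_0$ with $\|\cL\Psi\|_\eta$ small.

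\begin{proof}[Proof of Theorem \ref{t:2}]
Take $\Psi=\Psi_0$, so that $W=\cV\Psi_0$. Since $G_\eta\Psi_0=\eta\Psi_0$, Lemma~\ref{l:main}(i) gives
\begin{equation}\label{e:W0}
\|W\|_\eta\le C\eps^2\ell\,|g| .
\end{equation}
The theorem follows from Proposition~\ref{p:corr} and \eqref{e:var}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
Normalize $g$ so that $h_1+\sup|g|=1$. Then $h=\sqrt N/|g|$. As in \cite{MBC}, we first solve $L_0\Psi_1=-L_1\Psi_0$.

If $k\in\cK^3$ and $\chi(k)=1$, then either one of the $|k_i|$ is the sum of the other two, or the three add up to $M$. Hence $|S(k)|\le h_1|\Omega(k)|$. Let $\Psi''\in\cF_3$ have the kernel $\Lambda S/(3\Omega)$, set to zero where $\Omega=0$. This kernel is bounded by $N^{-1/2}\chi$, so $\nP{\Psi''}\le C\sqrt N$. By \eqref{e:BPsi}, $L_0\Psi''=B_2\Psi_0$.

Next, $B_2^*\Psi_0=L_0\Psi'$ with
\[
\Psi'=2\sum_{l\ne0}\sum_{k=1}^Ng_k\Lambda(l,k,k)\,c_l^*1 .
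\]
Only the terms with $l\equiv\pm2k\pmod M$ contribute, so $\nP{\Psi'}\le C$.

Put $\Psi_1=\Psi''-\Psi'$ and $\Psi=\Psi_0+\eps\Psi_1$. Then
\[
W=\cL\Psi=\eps^2(W_4+W_2)+\big(-\eps^2L_1\Psi'+\eps^3L_2\Psi_1+\cR\Psi\big),
\]
where
\[
W_4=-B_2\Psi''-AB_3\Psi_0\in\cF_4,\qquad W_2=B_2^*\Psi''+d(Z-Z^*)\Psi_0\in\cF_2 .
\]
We estimate the three contributions in turn.

By \eqref{e:crude}, the last bracket has $L^2(\PP)$ norm at most $C(\eps^2+\eps^3\sqrt N)$. Since $\eta\ge\max(\eps^2,1/N)$, its norm $\|\cdot\|_\eta$ is at most $C\eps^2\sqrt N$.

The kernel of $B_2\Psi''$ is bounded by $C\sum_l|\Lambda(l,k_1,k_2)\Lambda(l,k_3,k_4)|$, hence by $CN^{-1}\chi(k)$. The same bound holds for $B_3\Psi_0$ by \eqref{e:BPsi}. So Lemma~\ref{l:main}(ii) gives $\|W_4\|_\eta^2\le CN\ell^3$.

The symmetric kernel $f(k_1,k_2)$ of $W_2$ is bounded by
\[
C\sum_{l,l'}|\Lambda(k_1,l,l')\Lambda(k_2,l,l')|+C\sum_l|\Lambda(k_1,k_2,l,l)| .
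\]
These sums have $O(N)$ nonzero terms, each at most $1/N$. If $|k_1|\ne|k_2|$, a nonzero term requires $2l\equiv\pm k_1\pm k_2\pmod M$, so there are only $O(1)$ of them. Thus $|f|\le C$ always, and $|f|\le C/N$ if $|k_1|\neq|k_2|$.

Moreover, $f(k,-k)=0$. Indeed, the reflection $p\mapsto-p$ exchanges $c_k^*$ and $c_{-k}^*$. It preserves $\Psi_0$ and $\Psi''$ and changes the sign of $b_m$. So $W_2$ is odd, whereas $c_k^*c_{-k}^*1$ is even. Consequently
\[
\|W_2\|_\eta^2\le C\sum_{k\in\cK}\frac1{\eta+2|\omega_k|}+\frac C\eta\le CN\ell .
\]

Altogether $\|W\|_\eta\le C\eps^2\ell^{3/2}\sqrt N$. By \eqref{e:var} and Lemma~\ref{l:measure}(ii), we also have $\sigma_{\Psi-\Phi_0}\le C\eps\sqrt N$ and $\sqrt N\le Ch\sigma_{\Phi_0}$. Proposition~\ref{p:corr} concludes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{l:main}}\label{s:lemma}

We first estimate the resonance integrals, then pass from sums to integrals, and finally treat each interaction. All angles run over $\R/2\pi\Z$.

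\begin{lemma}\label{l:int}
Let $\eta>0$.

\textup{(a)} The integral $\int(\eta+|x\cos\psi-y|)^{-1}d\psi$ is at most $C(\eta|x|)^{-1/2}$ for all real $x,y$. It is at most $C\ell/(\eta+|x^2-y^2|^{1/2})$ if $|x|,|y|\le2$.

\textup{(b)} For $s=2,3$, for every $\xi$ and for both signs,
\[
\sin^2\xi\int_{\phi_1+\dots+\phi_s=\xi}\frac{d\phi}{\eta+|\sum\sin\phi_i\mp\sin\xi|}\le C\ell^{s-1}.
\]

\textup{(c)} The integral of $(\eta+|\sum\sin\phi_i|)^{-1}$ over $\{\phi_1+\dots+\phi_s\in\pi\Z\}$ is at most $C\ell^3$ for $s=4$, and at most $C\ell^2$ for $s=5$.
\end{lemma}

\begin{proof}
We use
\begin{equation}\label{e:poisson}
\frac1{\eta+|E|}\le\int_\eta^\infty\frac{dv}{E^2+v^2}=\int_\eta^\infty\frac{dv}v\int_0^\infty e^{-vt}\cos(Et)\,dt .
\end{equation}

(a) For $z=y+iv$ one has $|\int(z-x\cos\psi)^{-1}d\psi|=2\pi|z^2-x^2|^{-1/2}$. Taking imaginary parts, we see that the integral in (a) is at most $2\pi\int_\eta^\infty v^{-1}|z^2-x^2|^{-1/2}dv$. Both claims follow from
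\[
|z^2-x^2|=|z-x|\,|z+x|\ge\max(v^2,\ v|x|,\ |x^2-y^2|).
\]

(b) Write $\phi_{1,2}=u\pm\psi$, so that $\sin\phi_1+\sin\phi_2=x\cos\psi$ with $x=2\sin u$. We integrate over $\psi$ using (a).

For $s=2$ we have $u=\xi/2$ and $y=\pm\sin\xi$. Then $|x^2-y^2|^{1/2}=2\sin^2(\xi/2)\ge\frac12\sin^2\xi$, which gives the claim.

For $s=3$ we have $\phi_3=\xi-2u$ with $|u|<\pi/2$, and $y=\pm\sin\xi-\sin(\xi-2u)$. It suffices to show that
\[
I:=\int\frac{du}{\eta+|x^2-y^2|^{1/2}}\le\frac{C\ell}{\sin^2\xi}.
\]
Note that $|\sin u|+|\sin(\xi-u)|\ge|\sin\xi|$. For the upper sign,
\[
|x^2-y^2|^{1/2}=2|\sin u\,\sin(\xi-u)|\ge|\sin\xi|\min\big(|\sin u|,|\sin(\xi-u)|\big),
\]
so $I\le C\ell/|\sin\xi|$. For the lower sign,
\[
x^2-y^2=4\cos^2u\;f_+f_-,\qquad f_\pm(u)=\tan u\pm\sin(\xi-u).
\]
This is at least $2$ when $|u|\ge\pi/3$. Furthermore $\max|f_\pm|\ge|\sin\xi|$, and
\[
f_\pm'\ge\tan^2u+1-|\cos(\xi-u)|\ge\sin^2u+\tfrac12\sin^2(\xi-u)\ge\tfrac14\sin^2\xi .
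\]
If $u_\pm$ is the zero of $f_\pm$, we get $|x^2-y^2|\ge\frac14|\sin\xi|^3\min|u-u_\pm|$ for $|u|\le\pi/3$. Hence $I\le C|\sin\xi|^{-3/2}$.

(c) Write also $\phi_{3,4}=u'\pm\psi'$, and put $D=|\sin u\sin u'|^{1/2}$. We integrate \eqref{e:poisson} over $\psi$ and $\psi'$. The Bessel function bound $|J_0(t)|\le\min(1,|t|^{-1/2})$ gives at most
\[
C\int_\eta^\infty\frac{dv}v\int_0^\infty e^{-vt}\min\Big(1,\frac1{Dt}\Big)dt\le\frac{C\ell^2}{\eta+D}.
\]
For $s=5$ the variables $u,u'$ are independent, and $1/D$ is integrable. For $s=4$ we have $u+u'\in\frac\pi2\Z$, so $D$ equals $|\sin u|$ or $|\sin u\cos u|^{1/2}$. The remaining integral is then at most $C\ell$.
\end{proof}

\paragraph{From sums to integrals.}
Fix $\tau$, and let $\tau\cdot k\in M\Z$. Put $\phi_i=\theta_{k_i}$ if $\tau_i=1$, and $\phi_i=\pi-\theta_{k_i}$ if $\tau_i=-1$. The map $k\mapsto\phi$ is injective, takes values in a grid of mesh $\pi/M$, and satisfies
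\[
\omega_{k_i}=2\sin\phi_i,\qquad\sum\phi_i\in\pi\Z .
\]
Since $\eta\ge1/N$, a denominator $\eta+|2\sum\pm\sin\phi_i+E|$ changes by at most a bounded factor across a cell of the grid, whatever $E\in\R$. So a sum of such reciprocals over $j$ free indices is at most $CN^j$ times the corresponding integral. Part (ii) of Lemma~\ref{l:main} now follows from Lemma~\ref{l:int}(c).

\paragraph{Reduction to one interaction.}
Consider an operator
\[
T=\sum_{k,k'}t(k;k')\,c_{k_1}^*\cdots c_{k_s}^*c_{k'_1}\cdots c_{k'_{s'}},\qquad s+s'\le4 .
\]
Identify $\cF_n$ with the symmetric functions on $\cK^n$. Then $T$ applies the matrix $t$ to $s'$ of the variables, symmetrizes, and multiplies by a number not exceeding $(n+2)^2$. The operator $G_\eta$ multiplies by a symmetric function, so it commutes with the symmetrization. The untouched variables enter $G_\eta$ only through the sum $E$ of their frequencies. Hence the norm of $G_\eta^{-1/2}TG_\eta^{-1/2}$ on $\cF_n$ is at most $(n+2)^2\sup_E\|t_E\|$, where
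\[
t_E(k;k')=\frac{t(k;k')}{(\eta+|\Omega(k)+E|)^{1/2}(\eta+|\Omega(k')+E|)^{1/2}} .
\]
Whatever $E$, the denominator satisfies
\begin{equation}\label{e:den}
(\eta+|\Omega(k)+E|)(\eta+|\Omega(k')+E|)\ge\eta\,(\eta+|\Omega(k)-\Omega(k')|).
\end{equation}

\paragraph{The operators $B_2$ and $B_3$.}
Here $t(k;k')=-i\omega_{k'}\Lambda(k,k')$, with $k\in\cK^s$ and $k'\in\cK$. For each $k$ there are at most $2^s$ nonzero entries. By the Cauchy--Schwarz inequality and \eqref{e:den},
\[
\|t_E\|^2\le\frac{2^s}\eta\max_{k'}\ \omega_{k'}^2\sum_k\frac{N^{1-s}\chi(k,k')}{\eta+|\Omega(k)-\omega_{k'}|} .
\]
In terms of the angles, $\xi=\phi_1+\dots+\phi_s$ takes a bounded number of values for given $k'$, and $\omega_{k'}=\pm2\sin\xi$. By Lemma~\ref{l:int}(b), $\|t_E\|^2\le C\ell^{s-1}/\eta$.

\paragraph{The operator $Z$.}
Symmetrizing in $k=(k_1,k_2)$, we may take $t(k;k')=\frac i2\Omega(k)\Lambda(k,k')$. We split the matrix according to
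\[
|\Omega(k)|\le|\Omega(k)-\Omega(k')|+|\Omega(k)\Omega(k')|^{1/2}.
\]
By \eqref{e:den}, the first term contributes entries bounded by $C\eta^{-1/2}|\Lambda|$. The matrix $|\Lambda(k,k')|$ has bounded row and column sums, so this part has norm at most $C\eta^{-1/2}$.

The second term contributes $f(k)|\Lambda(k,k')|f(k')$, where $f^2=|\Omega|/(\eta+|\Omega+E|)$. By the Cauchy--Schwarz inequality, the norm of this matrix is at most
\[
\max_k\sum_{k'}|\Lambda(k,k')|f(k')^2 .
\]
For given $k$, the sum of the two angles of $k'$ takes a bounded number of values $2u$. For each of them $\Omega(k')=x\cos\psi$, with $x=4\sin u$. By Lemma~\ref{l:int}(a), the last expression is at most
\[
C\sup_{|x|\le4}|x|\int\frac{d\psi}{\eta+|x\cos\psi+E|}\le C\eta^{-1/2}.
\]

\paragraph{Conclusion.}
The adjoints $B_s^*$ and $Z^*$ obey the same bounds. By \eqref{e:crude}, the remainder $\cR$ contributes $O^*(\eps^{4-\alpha}/\eta)$. This is $O^*(\eps^2\eta^{-1/2})$, because $\eta\ge\eps^{4-2\alpha}$. The total is
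\[
O^*\big((\alpha\eps\ell^{1/2}+\eps^2\ell)\,\eta^{-1/2}\big)=O^*\big(\lambda(\eta)\eta^{-1/2}\big),
\]
which proves part (i).\qed

\section{Proof of Theorem \ref{t:3}}\label{s:toda}

As in \cite{GMMP}, we start from an integral of the Toda chain. In this section and the next, constants may depend on the profile. A \emph{local sum} is a polynomial $\sum_mQ^{(m)}$ in which $Q^{(m)}$ depends only on the $w_{m'}$ with $|m'-m|\le C$, and has degree and coefficients bounded by $C$. By independence, its $\PP$-variance is at most $CN$.

Let $X$ be the generator of the harmonic flow, and put $Y_f=-\sum_{m\text{ odd}}f(w_m)b_m$. Note that $Y_1=0$. For $A=2/3$,
\[
L=X+\eps Y_{r^2}+\tfrac23\eps^2Y_{r^3}.
\]
The Toda chain with force $(e^{2\eps r}-1)/(2\eps)$ has the generator $L+\frac13\eps^3Y_{r^4}+O(\eps^4)$.

Extend the variables by $p_{-j}=-p_j$, $r_{-1-j}=r_j$ and $M$-periodicity. This embeds our chain in the periodic one. The periodic Jacobi matrix with diagonal entries $2\eps p_j$ and off-diagonal entries $e^{\eps r_j}$ has constant spectrum along the Toda flow \cite{F}. Consider the trace of its $(2n+2)$-th power, for fixed $n$ and large $N$. This is a sum over closed walks, so its Taylor coefficients in $\eps$ are local sums. The linear term is a multiple of the conserved quantity $\sum r_j$, and we discard it together with the constant.

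The quadratic term is invariant under the harmonic flow. The frequencies $\omega_1,\dots,\omega_N$ being distinct and positive, it is a combination of the $E_k$ and of $\zeta_0^2$. Its part quadratic in $p$ comes from walks with two pauses. It therefore has the form $\sum_{i,j}\gamma_{i-j}p_ip_j$, with $\gamma$ even, independent of $N$, supported in $[-n,n]$, and with $\gamma_n>0$. So the coefficient of $E_k$ is a cosine polynomial in $k/(N+1)$ of degree exactly $n$.

Taking a linear combination over $n$, we obtain a Toda integral $Q_2+\eps Q_3+\eps^2Q_4+\cdots$. Each $Q_s$ is a local sum of degree $s$, and $Q_2-\Phi_0$ is a multiple of $\zeta_0^2$. Put
\[
\Psi=Q_2+\eps Q_3+\eps^2Q_4+\eps^3(Q_5-2Q_3).
\]
Then $\sigma_{\Psi-\Phi_0}\le C\eps\sqrt N$. We expand the conservation law up to order $\eps^3$ and use its first-order part, $XQ_3=-Y_{r^2}Q_2$. This gives
\[
L\Psi=\frac{\eps^3}3\sum_{m\text{ odd}}(w_m^4-6w_m^2+3)\,b_mQ_2+\eps^4\cdot(\text{local sum}).
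\]
By the recurrence in Lemma~\ref{l:measure}(i), the coefficients of $r^4-6r^2+3$ and of $\sqrt{24}\,P_4$ differ by $O(\eps)$. Also, $b_mQ_2=b_m\Psi_0$ depends only on $p$. Therefore
\[
L\Psi=\tfrac13\eps^3B_4\Psi_0+\eps^4\cdot(\text{local sum}).
\]
The last local sum has zero $\PP$-mean, because the other two terms do. By \eqref{e:BPsi} and Lemma~\ref{l:main}(ii),
\[
\|\cL\Psi\|_\eta\le C\eps^3\ell\sqrt N+C\eps^4\sqrt{N/\eta}\le C\eps^3\ell\sqrt N .
\]
Apply Proposition~\ref{p:corr} with $\eta=2K\beta^{-1}\log\beta$, and use $\sigma_{\Phi_0}\ge c\sqrt N$.\qed

\section{Proof of Theorem \ref{t:4}}\label{s:lower}

Put $\eta=1/t$. The upper bound follows from Theorem~\ref{t:2} and \eqref{e:basic}. For the lower bound we show that the first corrector $F_0$ approximates a true time average, and then estimate $F_0$ from below.

Let $W=\cL\Psi_0$, and let $F_j,F,\Gamma,\delta$ be as in the proof of Proposition~\ref{p:corr}. On $L^2(\mu)$ the resolvent $(\eta-\cL)^{-1}$ has norm at most $1/\eta$, and
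\[
\bar F:=(\eta-\cL)^{-1}W=\eta\int_0^\infty e^{-\eta s}\big(\Psi_0(s/\varsigma)-\Psi_0\big)\,ds .
\]
Put $\Delta=\max_{0\le s\le t}\|\Psi_0(s)-\Psi_0\|$. By invariance of $\mu$, and since $\varsigma\ge1$, we have $\|\Psi_0(s/\varsigma)-\Psi_0\|\le(1+s/t)\Delta$. So $\|\bar F\|\le2\Delta$.

By \eqref{e:hom}, $(\eta-\cL)(\bar F-F)=(\Gamma-\eta)F+\cV F_J$. Since $W$ has degree at most $4$, we have $(\Gamma-\eta)F_0=0$. Hence \eqref{e:Fj} and \eqref{e:W0} give
\begin{equation}\label{e:approx}
\|\bar F-F_0\|\le C\delta\ell\,\eps^2\sqrt{Nt},\qquad\delta\ell\le C\Big(\frac{t\log^4\beta}{\beta^2}\Big)^{1/2}.
\end{equation}

We claim that
\begin{equation}\label{e:F0}
\|F_0\|\ge c\,\eps^2\sqrt{Nt}
\end{equation}
when $t$, $N/t$ and $\beta^2/t$ are large enough. Together with \eqref{e:approx}, this gives $\Delta\ge c\eps^2\sqrt{Nt}$ in the stated range of $t$. By \eqref{e:var}, replacing $\Psi_0$ by $\Phi_0$ changes $\Delta$ by at most $C\eps^2\sqrt N$, and $\sigma_{\Phi_0}^2\le CN$. So the theorem follows from \eqref{e:F0}.

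Under $\mu$ the momenta are standard Gaussians, independent of the $r_j$. Since $F_0$ has degree at most $4$, $\|F_0\|$ is at least the $L^2(\PP)$ norm of the component of $F_0$ that has Hermite degree $4$ in $p$. By \eqref{e:crude}, the contribution of $\cR$ to this component is at most $C\eps^4t\sqrt N$, which is negligible in \eqref{e:F0}. The rest comes from $-A\eps^2(\eta-L_0)^{-1}B_3\Psi_0$.

The part of $c_k^*$ acting on the momenta is $-i\,\mathrm{sgn}(k)/\sqrt2$ times the creation operator of $\hat p_{|k|}$. By \eqref{e:BPsi}, it therefore suffices to show that $\sum|f(k)|^2\ge cN/\eta$, where
\[
f(k)=\Lambda(k)\sum_{\tau\in\{\pm1\}^4}\tau_1\tau_2\tau_3\tau_4\,\frac{S(\tau k)}{\eta-i\Omega(\tau k)},\qquad k\in\{1,\dots,N\}^4,
\]
and $\tau k=(\tau_ik_i)_i$. We keep only the terms with $k_4=k_1+k_2+k_3$, for which $\Lambda=1/(8(N+1))$.

Write $\phi_i=\theta_{k_i}$ and $\psi(\phi)=\nu(2\phi/\pi)$. For $\tau^0=(1,-1,1,-1)$, the quantities $\Omega(\tau^0k)$ and $S(\tau^0k)$ are the following functions of $(\phi_1,\phi_2,\phi_3)$:
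\begin{align*}
\Omega^0&=2\big[\sin\phi_1-\sin\phi_2+\sin\phi_3-\sin(\phi_1+\phi_2+\phi_3)\big],\\
S^0&=\psi(\phi_1)-\psi(\phi_2)+\psi(\phi_3)-\psi(\phi_1+\phi_2+\phi_3).
\end{align*}
We need a zero of $\Omega^0$ at which $S^0\ne0$. This is a simple case of the classification of collision invariants in \cite{LS}, and we check it directly.

Since $g$ is not constant, $\psi$ is not a multiple of the sine. As $\psi(0)=0$, there is $\phi_3\in(0,\pi/2)$ with $\psi'(\phi_3)\ne\psi'(0)\cos\phi_3$. For small $\phi_1>0$, the equation $\Omega^0=0$ has a solution
\[
\phi_2=\frac{1-\cos\phi_3}{1+\cos\phi_3}\,\phi_1+O(\phi_1^2),
\]
and there
\[
S^0=(\phi_1+\phi_2)\big(\psi'(0)\cos\phi_3-\psi'(\phi_3)\big)+o(\phi_1)\ne0 .
\]
Fix such a point, with $0<\phi_2<\phi_1<\phi_3<\phi_4<\pi/2$, where $\phi_4=\phi_1+\phi_2+\phi_3$.

At this point no sign vector other than $\pm\tau^0$ is resonant. Otherwise, adding and subtracting the two relations would give a vanishing signed sum of one or two of the frequencies, which are positive and distinct. Thus, in a fixed neighbourhood of the point,
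\[
|f(k)|\ge\frac1{8(N+1)}\Big(\frac{2|S^0\Omega^0|}{\eta^2+(\Omega^0)^2}-C\Big).
\]
This is at least $c/(N\eta)$ if $\eta\le|\Omega^0|\le2\eta$ and $\eta$ is small. Since $\partial\Omega^0/\partial\phi_2\ne0$ and $N\eta$ is large, at least $c\eta N^3$ triples $(k_1,k_2,k_3)$ in the neighbourhood satisfy this condition. Hence $\sum|f|^2\ge cN/\eta$, and \eqref{e:F0} is proved.\qed

\appendix
\section{Proof of Lemma \ref{l:measure}}

The assumption $A>2\alpha/9$ gives $\eps^{-2}V(\eps r)\ge c_0r^2$ with $c_0>0$. The mean of $\rho$ is strictly decreasing in $\vartheta$, and tends to $-\vartheta$ as $\eps\to0$ by dominated convergence. So for small $\eps$ it has a unique zero $\vartheta$, with $|\vartheta|\le1$. Then $\rho\le Ce^{-c_0r^2/2}$ everywhere, and $\rho\ge c$ on $[-1,1]$. From $\int U'\rho=0$ we get $\vartheta=O(\eps)$. If $\alpha=0$, then $\vartheta=0$ and $\rho$ is even.

\paragraph{Part (i).}
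Write $rP_n=\sa_{n+1}P_{n+1}+\sbb_nP_n+\sa_nP_{n-1}$, with $\sa_0=0$. Note that $\sbb_0=0$.

We first show that $\sa_n$ and $\sbb_n$ are $O^*(1)$. Integration by parts gives $\int rU'P_n^2\rho=2n+1$. For a small constant $c_1>0$,
\[
rU'(r)\ge\tfrac14r^2-1-C\eps^{-2}\mathbf 1_{|r|>c_1/\eps},
\]
and therefore
\[
\sa_{n+1}^2+\sbb_n^2+\sa_n^2=\int r^2P_n^2\rho\le C(n+1)+C\eps^{-2}\int_{|r|>c_1/\eps}P_n^2\rho .
\]
If $n\ge1/\eps$, the last term is at most $Cn^2$. Suppose that $n<1/\eps$. Since $\int_{-1}^1P_n^2\le C$, an expansion in Legendre polynomials gives $|P_n(r)|\le(C|r|)^{n+1}$ for $|r|\ge1$. In the domain of integration $n\le|r|/c_1$, so $P_n^2\le Ce^{c_0r^2/4}$, and the last term is bounded. This proves the claim.

Next we use Freud's equations \cite{Fr}. Let $\partial=\mathrm d/\mathrm dr$. This operator lowers the degree, and $\partial+\partial^*$ is multiplication by $U'=\vartheta+r+\alpha\eps r^2+A\eps^2r^3$. Hence
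\[
P_n'=x_nP_{n-1}+y_nP_{n-2}+z_nP_{n-3},
\]
where $x_n,y_n,z_n$ are matrix elements of $U'$, and the diagonal elements of $U'$ vanish. Explicitly,
\begin{align*}
0&=\vartheta+\sbb_n+\alpha\eps(\sa_n^2+\sbb_n^2+\sa_{n+1}^2)+O^*(\eps^2),\\
x_n/\sa_n&=1+\alpha\eps(\sbb_{n-1}+\sbb_n)\\
&\qquad+A\eps^2(\sa_{n-1}^2+\sa_n^2+\sa_{n+1}^2+\sbb_{n-1}^2+\sbb_{n-1}\sbb_n+\sbb_n^2),\\
y_n&=\sa_n\sa_{n-1}\big(\alpha\eps+A\eps^2(\sbb_{n-2}+\sbb_{n-1}+\sbb_n)\big),\\
z_n&=A\eps^2\sa_n\sa_{n-1}\sa_{n-2}.
\end{align*}
Comparing leading coefficients gives $x_n\sa_n=n$.

The first equation yields $\sbb_n=O^*(\eps)$, and $\sbb_n=0$ if $\alpha=0$. The second then yields $\sa_n^2=n+O^*(\eps^2)$. This proves the statement on $r-a-a^*$.

Returning to the first equation and using $\sbb_0=0$, we find $\sbb_n=-2\alpha\eps n+O^*(\eps^2)$. Therefore
\[
x_n^2=n\,\frac{x_n}{\sa_n}=n\big[1+\eps^2(3An-2\alpha(2n-1))+O^*(\eps^{4-\alpha})\big].
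\]
Since $|\sqrt{1+t}-1-t/2|\le t^2/2$ for all $t\ge-1$, we conclude that
\begin{align*}
x_n&=\sqrt n\,\big(\varsigma+\eps^2d(n-1)\big)+O^*(\eps^{4-\alpha}),\\
y_n&=\alpha\eps\sqrt{n(n-1)}+O^*(\eps^{4-\alpha}),\\
z_n&=A\eps^2\sqrt{n(n-1)(n-2)}+O^*(\eps^4).
\end{align*}
Dividing by $\varsigma$ gives the expansion of $\partial$.

\paragraph{Part (ii).}
Let $\varrho$ be the density of $\PP$. Let $D=(N+1)^{-1/2}\sum_j\partial_{r_j}$ be the unit normal derivative to the level sets of $\zeta_0=(N+1)^{-1/2}\sum_jr_j$. Put
\[
m_F(x)=\int_{\zeta_0=x}|F|^2\varrho ,\qquad\text{so that}\qquad\|F\|^2=\frac{m_F(0)}{m_1(0)} .
\]
Since $D(|F|^2\varrho)=(\bar F\,DF-F\,\overline{D^*F})\varrho$,
\[
m_F(0)\le\int|m_F'|\le\nP F\big(\nP{DF}+\nP{D^*F}\big).
\]
By part (i), $\nP{DF}^2\le\sum_j\nP{\partial_{r_j}F}^2\le C(n+1)^C\nP F^2$ for $F$ of degree at most $n$. As $D^*F$ has degree at most $n+3$, duality gives a bound of the same form for $D^*F$.

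It remains to bound $m_1(0)$ from below. We have $D\varrho=-Y\varrho$ with $Y=(N+1)^{-1/2}\sum_jU'(r_j)$. The difference $\zeta_0-Y$ is a normalized sum of independent centred variables of size $O(\eps)$. Hence
\[
\int|m_1'(x)+x\,m_1(x)|\,dx\le\nP{\zeta_0-Y}\le C\eps .
\]
Integrating the derivative of $e^{x^2/2}m_1(x)$, we get $m_1(x)\le m_1(0)+C\eps$ for $|x|\le2$. On the other hand, $\int_{-2}^2m_1\ge1/2$ by Chebyshev's inequality. So $m_1(0)\ge1/8-C\eps$, for every $N$.\qed

\begin{thebibliography}{99}

\bibitem{BCM} D.~Bambusi, A.~Carati, A.~Maiocchi, \emph{A survey on rigorous results for the dynamics of periodic FPU chains}, arXiv:2606.07018 (2026).

\bibitem{BDH} A.~Black, R.~Drogin, F.~Hern\'andez, \emph{Self-consistent equations and quantum diffusion for the Anderson model}, preprint (2025).

\bibitem{C} A.~Carati, \emph{An averaging theorem for Hamiltonian dynamical systems in the thermodynamic limit}, J. Stat. Phys. 128 (2007), 1057--1077.

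\bibitem{CM} A.~Carati, A.~Maiocchi, \emph{Exponentially long stability times for a nonlinear lattice in the thermodynamic limit}, Commun. Math. Phys. 314 (2012), 129--161.

\bibitem{F} H.~Flaschka, \emph{The Toda lattice. II. Existence of integrals}, Phys. Rev. B 9 (1974), 1924--1925.

\bibitem{Fr} G.~Freud, \emph{On the coefficients in the recursion formulae of orthogonal polynomials}, Proc. Roy. Irish Acad. Sect. A 76 (1976), 1--6.

\bibitem{GLM} P.~Germain, J.~La, A.~Menegaki, \emph{A review on the kinetic theory of oscillator chains}, arXiv:2606.01358 (2026).

\bibitem{GMMP} T.~Grava, A.~Maspero, G.~Mazzuca, A.~Ponno, \emph{Adiabatic invariants for the FPUT and Toda chain in the thermodynamic limit}, Commun. Math. Phys. 380 (2020), 811--851.

\bibitem{LY} C.~Landim, H.-T.~Yau, \emph{Fluctuation--dissipation equation of asymmetric simple exclusion processes}, Probab. Theory Relat. Fields 108 (1997), 321--356.

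\bibitem{LS} J.~Lukkarinen, H.~Spohn, \emph{Anomalous energy transport in the FPU-$\beta$ chain}, Commun. Pure Appl. Math. 61 (2008), 1753--1786.

\bibitem{MBC} A.~Maiocchi, D.~Bambusi, A.~Carati, \emph{An averaging theorem for FPU in the thermodynamic limit}, J. Stat. Phys. 155 (2014), 300--322; arXiv:1307.7017.

\bibitem{SVY} S.~Sethuraman, S.~R.~S.~Varadhan, H.-T.~Yau, \emph{Diffusive limit of a tagged particle in asymmetric simple exclusion processes}, Commun. Pure Appl. Math. 53 (2000), 972--1006.

\bibitem{VW} K.~Vassilev, B.~Wu, \emph{Rigorous derivation of the wave kinetic equation for full $\beta$-FPUT system}, arXiv:2605.19308 (2026).

\end{thebibliography}

\end{document}
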